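\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title[$\Sigma_3$-cobordism by a Gysin sequence]{The $\Sigma_3$-equivariant complex cobordism ring by a Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the description, due to Hu, Kriz and Lu, of the homotopical $\Sigma_3$-equivariant complex cobordism ring as a limit of rings. The proof uses a Gysin sequence and idempotents of the Burnside ring, and needs no Borel or Tate spectra. One relation in the original statement has to be corrected, and we show that the correction is necessary. We also show that the auxiliary ring in the answer is a localized polynomial algebra over a quotient of the $\Z/2$-equivariant cobordism ring.
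\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, the homotopical complex cobordism ring $(MU_G)_*$ is the coefficient ring of tom Dieck's equivariant Thom spectrum \cite{td,lms}. Its geometric fixed point ring is a localized polynomial algebra over $MU_*$. The difficulty in passing from there to $(MU_G)_*$ lies in deciding which elements are divisible by Euler classes and which are annihilated by them.

For abelian groups, this problem is well understood. Kriz \cite{kriz} described $(MU_{\Z/p})_*$ by a pullback square, which Strickland \cite{strickland} turned into a presentation for $p=2$. General abelian groups were treated by Sinha \cite{sinha} and by Abram and Kriz \cite{ak}, and Hausmann \cite{hausmann} identified these rings with the equivariant Lazard rings.

Much less is known for non-abelian groups. The geometric cobordism modules of the dihedral groups of order $2p$ are calculated in \cite{agu}. In the homotopical theory, Hu, Kriz and Lu \cite[Theorem 9]{hkl} expressed $(MU_{\Sigma_3})_*$ as the limit of a diagram which involves $(MU_{\Z/2})_*$, the invariants of $(MU_{\Z/3})_*$, and a ring $R$ given by generators and relations. Theirs is the only proof we know of. It proceeds through a succession of homotopy pullback squares, and requires the $MU$-cohomology of $BO(2)$, of $B\Sigma_3$, and of the classifying space of a wreath product.

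In this paper we give a simpler proof of their theorem, including the presentation of $R$ (Theorem \ref{tmain} below). The statement needs one correction: \emph{the relation $q_0u_\alpha=0$ printed in the definition of $R$ in \cite{hkl} must be strengthened to $q_1=0$}. Equivalently, one must factor out the $u_\alpha$-power torsion. Without this change, the limit is not isomorphic to $(MU_{\Sigma_3})_*$, even rationally.

Let $\alpha$ be the complex sign representation of $\Sigma_3$, and let $\gamma$ be the irreducible complex representation of dimension $2$. Our method is to invert the Euler class of $\gamma$ first. The Gysin sequence of the circle $S(\alpha)$ then determines the resulting ring directly from geometric fixed points, whose calculation by tom Dieck is the only equivariant calculation we assume. All the relations of $R$ come from one formula for the effect of tensoring with $\alpha$ on Euler classes. What remains is formal after inverting either $2$ or $3$.

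The tools are known ones. The use of Gysin sequences to control division by Euler classes follows Sinha \cite{sinha}. The form of the presentation of $R$, and the colimit argument showing that it has no Euler torsion, are Strickland's \cite{strickland}. Splitting by Burnside ring idempotents goes back to Dress and tom Dieck \cite{dress,tdbook}; Liu \cite{liu} applied splittings at different primes to other calculations for dihedral groups. The shape of the answer, and the identities \eqref{etate} and \eqref{einv}, which we prove below, are from \cite{hkl}.

Section \ref{seuler} fixes notation and proves the formula for Euler classes. In Section \ref{sgysin} we write the coefficients of $S^{\infty\gamma}\wedge MU_{\Sigma_3}$ as a pullback, and in Section \ref{spres} we identify one of its corners with $R$. The proof is completed in Section \ref{smain}. Section \ref{sremarks}, which is not needed for the proof, explains the correction and gives a simpler description of $R$.

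\section{Euler classes}\label{seuler}

All rings are graded, and all power series and completions are understood in the graded sense. An element is \emph{regular} if it is not a zero divisor. We write the universal formal group law over $MU_*$ and its $2$-series as
$$x+_Fu=\sum_{i,j\geq0}a_{ij}x^iu^j,\qquad [2]u=\sum_{j\geq 0}r_ju^j,\qquad \langle2\rangle u=\frac{[2]u}{u}=2+r_2u+\cdots.$$

For a finite group $H$, the theory $MU_H$ has Thom isomorphisms and natural, multiplicative Euler classes $e(\xi)$ for complex $H$-bundles $\xi$. Let $L$ be the tautological line bundle on $\C P^\infty$, with trivial action, and put $x=e(L)$. Then $MU_H^*(X\times\C P^\infty)=MU_H^*(X)[[x]]$ for every $H$-CW complex $X$. For a complex representation $V$, define
$$b^V(x)=\sum_{i\geq0}b_i^Vx^i=e(V\otimes L)\in (MU_H)_*[[x]],\qquad u_V=b_0^V=e(V).$$
Smashing with $S^{\infty V}$ has the effect of inverting $u_V$ on coefficients.

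We use tom Dieck's calculation of the geometric fixed points (\cite{td}; see \cite[Section 4]{sinha} for arbitrary $H$):
\begin{equation}\label{etd}
\Phi^HMU_*=MU_*[u_V^{\pm1},b_i^V\mid i\geq1,\ V\text{ non-trivial irreducible}].
\end{equation}
The usual formulation is that $\Phi^HMU_*$ is a tensor product over $MU_*$ of rings $MU_*(BU)[u_V^{\pm1}]$, one for each $V$. This is the same statement. Indeed, on fixed points, $e(V\otimes L)$ is the inclusion of the summand $BU(1)_+$ belonging to $V$ in the fixed set of the Thom space. Hence $b_i^V=u_V\beta_i$, where the classes $\beta_i$ dual to $x^i$ are the standard polynomial generators of $MU_*(BU)$.

From now on, $G=\Sigma_3$ and $u=u_\alpha$.

\begin{lemma}\label{ltwist}
For every complex representation $V$ of $G$ and every $n\geq1$,
$$b^{V\otimes\alpha}(x)=b^V(x+_Fu)\quad\text{in }\bigl((MU_G)_*/u^n\bigr)[[x]].$$
\end{lemma}

\begin{proof}
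Let $L'$ be the tautological bundle on $\C P^{n-1}$, with trivial action. By naturality, $e(V\otimes L'\otimes L)=b^V(x+_Fe(L'))$ on $\C P^{n-1}\times\C P^\infty$. The projection from the unit sphere $S(n\alpha)$ to $\C P^{n-1}$ is equivariant, and pulls $L'$ back to the product bundle with fiber $\alpha^{-1}\cong\alpha$. So the asserted identity holds in $MU_G^*(S(n\alpha))[[x]]$. By the Gysin sequence, the kernel of $MU_G^*\to MU_G^*(S(n\alpha))$ is the ideal $(u^n)$.
\end{proof}

\section{The coefficients of $S^{\infty\gamma}\wedge MU$}\label{sgysin}

Put $E=S^{\infty\gamma}\wedge MU_G$ and
$$T=\pi_*^GE=(MU_G)_*[u_\gamma^{-1}].$$
The representation $\alpha\oplus\gamma$ has non-zero fixed vectors precisely for the proper subgroups of $G$. Therefore
\begin{equation}\label{ephi}
T[u^{-1}]=\Phi^GMU_*=MU_*[u^{\pm1},u_\gamma^{\pm1},b_i^\alpha,b_i^\gamma\mid i\geq1].
\end{equation}
In particular, $T$ contains the localized polynomial ring
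$$A=MU_*[u_\gamma^{\pm1},b_{2i}^\gamma\mid i\geq1].$$
The restriction of $\gamma$ to $\Z/3$ is the sum of the two non-trivial characters, which we label $+$ and $-$. Therefore
$$P:=\pi_*^{\Z/3}E=\Phi^{\Z/3}MU_*=MU_*[(b_0^+)^{\pm1},(b_0^-)^{\pm1},b_i^+,b_i^-\mid i\geq1].$$
The generator $\tau$ of the Weyl group $\Z/2$ fixes $MU_*$ and exchanges $b_i^+$ with $b_i^-$. The restriction $\res:T\to P^{\Z/2}$ and the transfer $\tr:P\to T$ satisfy $\res\circ\tr=1+\tau$ and $\tr\circ\tau=\tr$.

The monomials form an $MU_*$-basis of $P$ which is permuted by $\tau$. Since $MU_*$ has no $2$-torsion, it follows that
\begin{equation}\label{eh1}
\ker(1+\tau)=(1-\tau)P.
\end{equation}
It also follows that $P^{\Z/2}/(1+\tau)P$ is free over $MU_*/2$ on the fixed monomials, which are the monomials in the products $b_i^+b_i^-$. Now
$$\res b_{2i}^\gamma=\sum_{j+k=2i}b_j^+b_k^-\equiv b_i^+b_i^-\mod (1+\tau)P,$$
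so restriction induces an isomorphism
\begin{equation}\label{etate}
A/2\cong P^{\Z/2}/(1+\tau)P.
\end{equation}

\begin{proposition}\label{pgysin}
Let $\overline{T}$ be the image of $T$ in $\Phi^GMU_*$. The inclusion of $A$ induces an isomorphism $A/2\cong\overline{T}/u$, and we have a pullback of rings
$$\xymatrix{
T\ar[r]\ar[d]_{\res}&\overline{T}\ar[d]^{\text{mod }u}\\
P^{\Z/2}\ar[r]&A/2,}$$
where the bottom map is given by \eqref{etate}.
\end{proposition}

\begin{proof}
The cofiber sequence $S(\alpha)_+\to S^0\to S^\alpha$ gives Gysin sequences in cohomology and homology:
\begin{gather}
T_{n+2}\xrightarrow{u}T_n\to E_G^{-n}(S(\alpha))\to T_{n+1}\xrightarrow{u}T_{n-1},\label{egys1}\\
E_n^G(S(\alpha))\to T_n\xrightarrow{u}T_{n-2}.\label{egys2}
\end{gather}
Let $n$ be even. The circle $S(\alpha)$ has one $0$-cell and one $1$-cell, both of type $G/(\Z/3)$, with cellular differential $1-\tau$. Since $P$ vanishes in odd degrees, the inclusion of the $0$-cell gives an isomorphism $E_G^{-n}(S(\alpha))\cong P_n^{\Z/2}$ and a surjection $P_n\to E_n^G(S(\alpha))$. The resulting maps $T_n\to P_n^{\Z/2}$ and $P_n\to T_n$ are $\res$ and $\tr$.

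By \eqref{etate}, $P^{\Z/2}=\res(A+\tr P)$, so $\res$ is onto. By \eqref{egys1}, $u$ then acts injectively on the odd part of $T$. This odd part therefore embeds in the evenly graded ring \eqref{ephi}, and so it is zero. The two sequences now say that
$$\res:T/u\xrightarrow{\ \cong\ }P^{\Z/2},\qquad J:=\{t\in T\mid ut=0\}=\tr P.$$

If $\tr p\in uT$, then $(1+\tau)p=0$, so $p\in(1-\tau)P$ by \eqref{eh1}, and $\tr p=0$. Thus $J\cap uT=0$. In particular $u^2t=0$ implies $ut=0$, so $J$ is the kernel of $T\to T[u^{-1}]$, and $T/J=\overline{T}$. As for any two ideals with zero intersection,
$$T=T/J\times_{T/(J+uT)}T/uT.$$
Finally, $\overline{T}/u=T/(J+uT)\cong P^{\Z/2}/(1+\tau)P\cong A/2$.
\end{proof}

\section{Generators and relations}\label{spres}

We next find a presentation of $\overline{T}$. Let $S=\lim_n\overline{T}/u^n$. Since $u$ is regular in $\overline{T}$, it is regular in $S$, and $S/u^n=\overline{T}/u^n$. Apply Lemma \ref{ltwist} to the three irreducible representations $V=1,\alpha,\gamma$. The first two give, over $S$,
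\begin{equation}\label{ealpha}
b^\alpha(x)=x+_Fu,\qquad [2]u=b^\alpha(u)=b^{1}(0)=0.
\end{equation}
Since $\gamma\otimes\alpha\cong\gamma$, the third gives
\begin{equation}\label{einv}
b^\gamma(x)=b^\gamma(x+_Fu).
\end{equation}

\begin{lemma}\label{lseries}
We have $S=A[[u]]/(\langle2\rangle u)$. The series $b^\gamma(x)$ is the only solution of \eqref{einv} in $S[[x]]$ whose coefficient of $x^{2i}$ is $b_{2i}^\gamma$ for all $i\geq0$.
\end{lemma}

\begin{proof}
The map $A[[u]]\to S$ is onto because $S/u=A/2$. Its kernel contains $\langle2\rangle u$, by \eqref{ealpha} and the regularity of $u$. If $g$ is in the kernel, then $g(0)=2a$ with $a\in A$. Thus $g=a\cdot\langle2\rangle u+ug_1$, and $g_1$ is again in the kernel. Iterating, we find that $g$ is a multiple of $\langle2\rangle u$.

Two distinct solutions would differ by $u^nD(x)$, where $D$ contains only odd powers of $x$, is non-zero modulo $u$, and satisfies $D(x+_Fu)=D(x)$. Write $x+_Fu\equiv x+uw(x)$ modulo $u^2$, where $w(0)=1$. Then $uw(x)D'(x)\equiv0$ modulo $u^2$, so $D'(x)\equiv0$ modulo $u$. But $2=0$ in $S/u$, so $D(x)\equiv xD'(x)\equiv0$ modulo $u$, a contradiction.
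\end{proof}

Thus \eqref{einv} can be solved for the odd coefficients in terms of the even ones:
\begin{equation}\label{ec}
b_k^\gamma=\sum_{j\geq0}c_{kj}u^j\quad\text{in }S,\qquad c_{kj}\in A,\quad k\text{ odd}.
\end{equation}
These series are determined, modulo $\langle2\rangle u$, by the formal group law alone. They are the series obtained recursively from the same equation in \cite[Section 5]{hkl}. Fix any choice of the $c_{kj}$. Define $R$ to be the quotient of
$$A[u,\ q_j,\ b_{i,j}^\alpha,\ b_{k,j}^\gamma\mid j\geq0,\ i\geq1,\ k\geq1\text{ odd}]$$
by the relations
\begin{equation}\label{er}
\begin{aligned}
q_1&=0,&q_j-r_j&=uq_{j+1},\\
b_{i,j}^\alpha-a_{ij}&=ub_{i,j+1}^\alpha,\qquad&b_{k,j}^\gamma-c_{kj}&=ub_{k,j+1}^\gamma.
\end{aligned}
\end{equation}

To compare $R$ with $\overline{T}$, we clear denominators in the standard way.

\begin{lemma}\label{lcompare}
Let $\rho:B\to C$ be a homomorphism of $\Z[u]$-algebras, with $u$ regular in both. If $\rho$ is bijective after inverting $u$ and injective modulo $u$, then it is bijective.
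\end{lemma}

\begin{proof}
It is injective because $B\subseteq B[u^{-1}]$. Given $c\in C$, write $u^nc=\rho(b)$ with $n\geq0$ minimal. If $n>0$, then $b\in uB$ by injectivity modulo $u$, and cancelling $u$ contradicts minimality.
\end{proof}

\begin{proposition}\label{ppres}
There is an isomorphism of $A[u]$-algebras $R\cong\overline{T}$ sending $b_{i,0}^\alpha$ to $b_i^\alpha$ and $b_{k,0}^\gamma$ to $b_k^\gamma$.
\end{proposition}

\begin{proof}
By \eqref{ealpha} and \eqref{ec}, the elements
$$-\sum_{l<j}r_lu^l,\qquad b_i^\alpha-\sum_{l<j}a_{il}u^l,\qquad b_k^\gamma-\sum_{l<j}c_{kl}u^l$$
of $\overline{T}$ are divisible by $u^j$. Send $q_j$, $b_{i,j}^\alpha$, $b_{k,j}^\gamma$ to the respective quotients, which are unique. These satisfy \eqref{er}, so we obtain a map $\rho:R\to\overline{T}$. We check the hypotheses of Lemma \ref{lcompare}.

Modulo $u$, the relations identify each generator with an element of $A$, and $q_1=0$ becomes $2=0$. Hence $R/u=A/2=\overline{T}/u$. After inverting $u$, the relations merely eliminate all the $q_j$, and the $b_{i,j}^\alpha$, $b_{k,j}^\gamma$ with $j>0$. Hence $R[u^{-1}]=A[u^{\pm1},b_{i,0}^\alpha,b_{k,0}^\gamma]$, which $\rho$ maps isomorphically onto \eqref{ephi}.

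It remains to see that $u$ is regular in $R$, and here we argue as in \cite{strickland}. For $n\geq2$, let $R_n$ be the $A[u]$-algebra presented by the generators with $j\leq n$ and those relations \eqref{er} which involve only them. Eliminating the generators with $j<n$, we get $R_n=A'[u]/(f)$, where
$$A'=A[q_n,b_{i,n}^\alpha,b_{k,n}^\gamma],\qquad f=\sum_{l=1}^{n-1}r_lu^{l-1}+q_nu^{n-1},\qquad f(0)=2.$$
If $ug=fh$ in $A'[u]$, then $2h(0)=0$, so $u$ divides $h$ and $f$ divides $g$. Thus $u$ is regular in each $R_n$, and hence in their colimit $R$.
\end{proof}

\section{The coefficients of $MU_{\Sigma_3}$}\label{smain}

We pass from $T$ to $(MU_G)_*$ by the following standard splitting (cf.\ \cite{dress,tdbook}). For a family $\F$ of subgroups of a finite group $H$, let $\widetilde{E\F}$ be the cofiber of $E\F_+\to S^0$. Let $\lim_{\F}(MU_K)_*$ be the ring of systems $z_K\in(MU_K)_*$, $K\in\F$, which are compatible with restriction and conjugation.

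\begin{lemma}\label{lsplit}
Suppose that there are numbers $n_K\in\Z[1/p]$, $K\in\F$, with $\sum_Kn_K|(H/K)^{N}|=1$ for every $N\in\F$. Then the natural map
$$(MU_H)_*\to\pi_*^H(\widetilde{E\F}\wedge MU_H)\times\lim\nolimits_{\F}(MU_K)_*$$
is an isomorphism after inverting $p$.
\end{lemma}

\begin{proof}
Invert $p$ throughout. Elements of Burnside rings are determined by their fixed point counts. So $\epsilon=\sum n_K[H/K]$ is idempotent, and restricts to $1$ on each member of $\F$. By induction over cells, $\epsilon$ acts bijectively on $\pi_*^H(E\F_+\wedge MU_H)$. It acts by zero on $\pi_*^H(\widetilde{E\F}\wedge MU_H)$, since $[H/K]$ acts as $\tr_K^H\res_K^H$ and $\widetilde{E\F}$ is $K$-contractible. Hence the first component of our map is the projection onto the factor $(1-\epsilon)(MU_H)_*$.

The second component kills this factor. It is injective on $\epsilon(MU_H)_*$ because $\epsilon z=\sum n_K\tr_K^H\res_K^Hz$. It is onto because, for a compatible system $(z_K)$ and $N\in\F$, the double coset formula gives
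\[\res_N^H\sum_Kn_K\tr_K^Hz_K=(\res_N^H\epsilon)\,z_N=z_N.\qedhere\]
\end{proof}

We need three cases. Note that conjugation acts trivially on $MU_*$, and that the subgroups of order $2$ in $G$ are conjugate and self-normalizing. The limit over the proper subgroups of $G$ is therefore
$$\Lambda=((MU_{\Z/3})_*)^{\Z/2}\times_{MU_*}(MU_{\Z/2})_*.$$
For this family, the element $\epsilon=[G/(\Z/2)]+\frac12[G/(\Z/3)]-\frac12[G/1]$ gives
\begin{equation}\label{es1}
(MU_G)_*[\tfrac12]\cong(\Phi^GMU_*\times\Lambda)[\tfrac12].
\end{equation}
For the subgroups of order at most $2$, the limit is $(MU_{\Z/2})_*$ and $\widetilde{E\F}=S^{\infty\gamma}$. Here $\epsilon=[G/(\Z/2)]-\frac13[G/1]$ gives
\begin{equation}\label{es2}
(MU_G)_*[\tfrac13]\cong(T\times(MU_{\Z/2})_*)[\tfrac13].
\end{equation}
For $H=\Z/3$ and $\F=\{1\}$, the element $\epsilon=\frac13[H/1]$ gives the $\tau$-equivariant isomorphism
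\begin{equation}\label{es3}
(MU_{\Z/3})_*[\tfrac13]\cong(P\times MU_*)[\tfrac13].
\end{equation}
We can now prove the main result.

\begin{theorem}\label{tmain}
Let $R$ be defined by \eqref{er}. Passage to geometric fixed points and restriction to $\Z/3$ and $\Z/2$ identify $(MU_{\Sigma_3})_*$, as a ring, with the limit of
\begin{equation}\label{emain}
\vcenter{\xymatrix@C=16pt{
&&R\ar@{->>}[d]\\
&((MU_{\Z/3})_*)^{\Z/2}\ar@{->>}[d]^{\res}\ar[r]&MU_*[u_\gamma^{\pm1},b_{2i}^\gamma]/2\\
(MU_{\Z/2})_*\ar@{->>}[r]^-{\res}&MU_*.&}}
\end{equation}
The map from $R$ is reduction modulo $u_\alpha$. The upper horizontal map takes $\Z/3$-geometric fixed points and then applies \eqref{etate}.
\end{theorem}

\begin{proof}
The limit is $R\times_{A/2}\Lambda$. By Propositions \ref{pgysin} and \ref{ppres}, the three maps in the statement define a ring homomorphism
$$\theta:(MU_G)_*\to R\times_{A/2}\Lambda.$$
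It suffices to show that $\theta$ is bijective after inverting $2$ and after inverting $3$. Both localizations commute with finite limits.

Invert $2$. Then $A/2$ becomes zero, and $R$ becomes $\Phi^GMU_*[\frac12]$ because $u$ divides $2$ in $R$. So $\theta$ becomes the isomorphism \eqref{es1}.

Invert $3$. By \eqref{es3}, $\Lambda$ becomes $(P^{\Z/2}\times(MU_{\Z/2})_*)[\frac13]$, mapping to $A/2$ through the first factor. Since $R\times_{A/2}P^{\Z/2}=T$ by Propositions \ref{pgysin} and \ref{ppres}, $\theta$ becomes the isomorphism \eqref{es2}.
\end{proof}

\section{Remarks on the ring $R$}\label{sremarks}

The series \eqref{ec} can be removed from the answer by a change of generators. Let $R^\alpha$ be the $MU_*[u]$-algebra presented by the generators $q_j$, $b_{i,j}^\alpha$ and the first three relations in \eqref{er}. The proofs of Propositions \ref{pgysin} and \ref{ppres} apply to $MU_{\Z/2}$ in place of $E$, with $P=A=MU_*$. They identify $R^\alpha$ with the image of $(MU_{\Z/2})_*$ in $\Phi^{\Z/2}MU_*$, as in \cite{strickland}, and show that $R^\alpha/u=MU_*/2$.

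Put $y=xb^\alpha(x)=ux+\cdots$. This lifts the familiar norm $x(x+_Fu)$ of the coordinate $x$. Since $u$ is invertible in $\Phi^GMU_*$, there are unique elements $d_i\in\Phi^GMU_*$ with
$$b^\gamma(x)=u_\gamma+\sum_{i\geq1}d_iy^i.$$

\begin{proposition}\label{ppoly}
The elements $d_i$ lie in $R$, and $R$ is the polynomial algebra $R^\alpha[u_\gamma^{\pm1}][d_1,d_2,\dots]$.
\end{proposition}

\begin{proof}
Over $S$, we have $y=x(x+_Fu)\equiv x^2$ modulo $u$. By $u$-adic approximation, we can write $b^\gamma(x)=f(y)+xg(y)$ for power series $f,g$ over $S$, where the $i$th coefficient of $f$ is congruent to $b_{2i}^\gamma$ modulo $u$. The substitution $x\mapsto x+_Fu$ fixes $y$ and $b^\gamma(x)$, by \eqref{ealpha} and \eqref{einv}. Hence $((x+_Fu)-x)g(y)=0$. The first factor has the regular constant term $u$, so $g(y)=0$.

It follows that the image of $d_i$ in $S[u^{-1}]$ is the $i$th coefficient of $f$. Since $R/u^n=S/u^n$ for all $n$, we get $d_i\in R$ and $d_i\equiv b_{2i}^\gamma$ modulo $u$. So the map from the polynomial algebra to $R$ is defined, and is bijective modulo $u$. It is also bijective after inverting $u$, because $b_i^\gamma-u^id_i$ is an $R^\alpha$-linear combination of $d_1,\dots,d_{i-1}$. Now apply Lemma \ref{lcompare}.
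\end{proof}

\noindent
{\bf Comment:} The relation $q_1=0$ is necessary in Theorem \ref{tmain}. Let $R'$ be the ring obtained by imposing instead $q_0u=0$, as printed in \cite{hkl}, or $q_0=0$, as in the presentation of $(MU_{\Z/2})_*$ quoted there. In either case,
$$u^2q_1=0,\qquad 2=q_1-uq_2,\qquad R'/q_1=R,\qquad R'/u=A.$$
So $q_1R'$ is exactly the $u$-power torsion of $R'$. The limit of \eqref{emain} formed with $R'$ maps onto $(MU_G)_*$, with kernel $q_1R'$.

This larger limit is not even abstractly isomorphic to $(MU_G)_*$. Tensor all rings with $\Q$. By the Chinese remainder theorem, $R'$ becomes $R\times R'/u^2$. The second factor is non-zero, since it maps onto $A\otimes\Q$. The larger limit therefore becomes the product of $(MU_G)_*\otimes\Q$ with a non-zero ring, and has at least twice as many idempotents as $(MU_G)_*\otimes\Q$. But by \eqref{es1}, \eqref{es3}, and the analogue of \eqref{es3} for $\Z/2$,
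$$(MU_G)_*\otimes\Q\cong\bigl(\Phi^GMU_*\times P^{\Z/2}\times\Phi^{\Z/2}MU_*\times MU_*\bigr)\otimes\Q$$
is a product of four integral domains, and has exactly $16$ idempotents.

The discrepancy originates in \cite[Proposition 3]{hkl}, where $[2]u_\alpha$ should read $[2]u_\alpha/u_\alpha$. The $u_\alpha$-torsion is already recorded in the corner $P^{\Z/2}$ of the pullback, and retaining it in the opposite corner counts it twice.

\end{document}
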